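\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\he}{\hbar_{\rm eff}}
\newcommand{\Dom}{\operatorname{Dom}}
\allowdisplaybreaks

\title{\bf A necessary and sufficient condition for the DeWitt criterion\\ from the black hole path integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the wavefunction given by the exact minisuperspace path integral of a black hole interior vanishes at the singularity. The analysis covers Einstein gravity in four or more dimensions, coupled to abelian gauge fields and to massless scalars with an arbitrary complete target space. No integrability is assumed. We prove that the DeWitt criterion holds for every initial state if and only if the black hole is charged or the target space has infinite volume. This is true for all approaches to the singularity when the gauge couplings grow at most exponentially, and for all approaches not asymptotic to the horizon direction when they are arbitrary. In the remaining case we compute the limiting wavefunction. It shows that the vanishing previously obtained from the vacuum path integral depends on an order of limits and fails along classical trajectories. For neutral black holes we also find the optimal decay rate, which is logarithmic in the areal radius.
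\end{abstract}

\section{Introduction}

The interior of a Schwarzschild black hole ends at a curvature singularity, where general relativity stops making predictions. DeWitt proposed that the quantum theory excludes such geometries by giving them zero amplitude \cite{DeWitt}. Since the interior is a homogeneous Kantowski-Sachs universe, the proposal can be tested in minisuperspace. One would like to know whether the wavefunction vanishes as a consequence of the dynamics, or only for specially chosen states.

Most work on this question starts from the Wheeler-DeWitt equation and examines particular solutions. In vacuum, Bouhmadi-L\'opez et al.\ observed that bounded superpositions of oscillating modes leave no freedom to impose the DeWitt condition at the singularity \cite{BL}. Kiefer, Kwidzinski and Piontek showed that Bianchi I wave packets decay by spreading \cite{KKP}; see \cite{Kw,BCY} for related results on anisotropic models. For the Reissner-Nordstr\"om interior, Chien et al.\ constructed bounded Gaussian packets obeying the criterion by separating variables \cite{Chien}. Other recent studies follow wave packets in the presence of a cosmological constant \cite{CMM,CMS}, add a string perturbatively \cite{SN}, or impose unitarity in unimodular time \cite{GMP}.

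The path integral gives a different starting point, since it assigns a wavefunction to each initial state \cite{Halliwell,HL}. Matsui has constructed exact kernels for isotropic universes with the DeWitt condition imposed as a boundary condition \cite{Matsui}. Paul and Chakraborty \cite{PC}, whose work is the basis of ours, imposed no such condition. They evaluated the path integral of the four-dimensional vacuum interior exactly and found that the wavefunction vanishes for a suitable class of initial states. Their argument sends one logarithmic scale factor to $-\infty$ before sending the other to $+\infty$, whereas in a classical black hole the two diverge together.

Here we settle the question for all initial states, without an order of limits, in a class of theories that includes the vacuum, Einstein-Maxwell and Einstein-Maxwell-dilaton theories as special cases. The wavefunction always vanishes at the singularity unless the black hole is neutral and the scalar target space has finite volume. In that case exactly one mode survives, and we compute it. The main difficulty is the charged case. There the scalars and the metric are coupled by an essentially arbitrary potential, so mode functions are not available. We replace them with two properties shared by all these theories: the charge exerts a force of fixed sign in minisuperspace, and it is the only obstruction to a boost symmetry near the singularity.

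Section \ref{s:geom} gives the reduced action, and Section \ref{s:path} evaluates the path integral. Section \ref{s:sing} states and proves the main theorem, and Section \ref{s:disc} discusses its meaning and limitations. Two estimates are proved in the appendices.

\emph{Notations and Conventions:} The signature is mostly plus and the spacetime dimension is $n+2$, with $n\ge2$. We write $C$ for a positive constant that may change from line to line.

\section{Interior geometry of a black hole with scalar and gauge fields}\label{s:geom}

We consider the action
\begin{equation}
\mathcal A=\frac1{2\kappa}\int d^{n+2}x\sqrt{-g}\left[R-\frac n{n-1}\Big(\gamma_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b+\tfrac12\mu_{IJ}(\phi)\,\mathcal F^I_{\mu\nu}\mathcal F^{J\mu\nu}\Big)\right],
\end{equation}
supplemented by the Gibbons-Hawking-York term. The scalars take values in a connected, complete Riemannian manifold $(\Sigma,\gamma)$ without boundary. A theory without scalars corresponds to $\Sigma$ being a point, of unit volume. The coupling matrix $\mu_{IJ}$ is smooth and positive definite.

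Inside the horizon we take $\phi=\phi(t)$, gauge potentials $a^I(t)\,dz$, and
\begin{equation}
ds^2=-\N^2e^{2X}(b/r_+)^{2n}dt^2+e^{2X}dz^2+b^2d\Omega_n^2,\qquad b=r_+e^{(Y-X)/(n-1)},
\end{equation}
where $r_+$ is a reference length and $z$ has finite range $\Delta z$. For $n=2$ these are the variables of \cite{PC}. With $\beta=\ln b$ and $N=\N e^X(b/r_+)^n$, the gravitational Lagrangian is proportional to
\[
e^Xb^n\Big[-N^{-1}\big(2nX'\beta'+n(n-1)\beta'^2\big)+n(n-1)Nb^{-2}\Big].
\]
The gauge potentials are cyclic, so we fix the electric charges $q_I=e^{-2X}\mu_{IJ}a'^J/\N$ by a Legendre transformation. Substituting for $b$ then gives
\begin{equation}\label{action}
\frac{\mathcal A}{\hbar}=\frac1{\he}\int_0^1dt\left[\frac{X'^2-Y'^2+\gamma_{ab}\phi'^a\phi'^b}{\N}+\N\left(\frac{(n-1)^2}{r_+^2}e^{2Y}-e^{2X}V_{\rm BH}(\phi)\right)\right].
\end{equation}
Here $\he=2(n-1)\kappa\hbar/[n\,r_+^n\operatorname{vol}(S^n)\Delta z]$ and $V_{\rm BH}=(\mu^{-1})^{IJ}q_Iq_J$. In four dimensions magnetic charges $p^I$, suitably normalized, add $\mu_{IJ}p^Ip^J$ to $V_{\rm BH}$. This is the standard reduction of \cite{BMG,FGK}, applied to the interior; its radial quantization in the exterior was studied in \cite{GNPW}.

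We call the black hole \emph{neutral} if all charges vanish, so that $V_{\rm BH}=0$, and \emph{charged} otherwise. In the charged case we shall use only that $V_{\rm BH}$ is smooth and strictly positive.

Along the Schwarzschild solution $e^{-Y}=2\cosh X$. The horizon is at $X\simeq Y\to-\infty$, with $b$ finite. The singularity is at $X\simeq-Y\to+\infty$, with $X+Y\to0$. Rescaling $z$ shifts $X$ and $Y$ equally, so classical trajectories reach the singularity with every finite value of $X+Y$. With scalars there are also Kasner singularities $X\simeq c|Y|$, $-1<c<1$, whose exponents along $z$ and along the sphere are
\begin{equation}\label{kasner}
p_z=-\frac{(n-1)c}{n+c},\qquad p_\Omega=\frac{1+c}{n+c}.
\end{equation}
A test of the DeWitt criterion should include all of these approaches.

\section{Gravitational path integral inside the black hole}\label{s:path}

In the gauge $\N'=0$, the path integral is an ordinary integral over $\N$ of the fixed-lapse amplitude \cite{Halliwell}. That amplitude is the kernel of $e^{-i\N\hat{\mathcal H}/\he}$, where $\hat{\mathcal H}$ is the Hamiltonian of \eqref{action}. We denote endpoint values by $x,y,\phi$ and use the Laplace-Beltrami ordering. Then $\hat{\mathcal H}=\frac14\he^2(L-B)$, with
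\begin{equation}
L=-\partial_x^2-\Delta+U,\qquad U=e^{2x}V(\phi),\qquad B=-\partial_y^2+k^2e^{2y}.
\end{equation}
Here $\Delta$ is the Laplacian of $\Sigma$, $V=4V_{\rm BH}/\he^2$ and $k=2(n-1)/(r_+\he)$. The operators $L$ and $B$ act on different variables, so the fixed-lapse amplitude factorizes as $e^{-isL}e^{isB}$, with $s=\he\N/4$.

\subsection{Path integral over $X$ and the scalars}

The operator $L$ acts on $\HH=L^2(\R\times\Sigma)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. We regard elements of $\HH$ as functions of $x$ with values in $L^2(\Sigma)$, whose norm and inner product we write as $|\cdot|$ and $(\cdot,\cdot)$.

On a complete manifold, a Schr\"odinger operator with a smooth nonnegative potential is essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}. Hence $e^{-isL}$ and $\omega=\sqrt L$ are unambiguously defined, even when their kernels have no closed form. Since $\|\partial_xf\|\le\|\omega f\|$, we have $\ker\omega=0$. The one-dimensional Sobolev inequality gives
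\begin{equation}\label{sob}
\sup_x|f(x)|^2\le\|f\|\,\|\partial_xf\|\le\|f\|_1^2,\qquad \|f\|_1^2\equiv\|f\|^2+\|\omega f\|^2 ,
\end{equation}
for $f\in\Dom\omega$. Moreover $f(x)$ is continuous and tends to zero as $x\to\pm\infty$.

\subsection{Path integral over $Y$ and the lapse}

Fix a spectral value $\nu>0$ of $\omega$. The integral over positive lapse is
\[
\int_0^\infty ds\,e^{-\epsilon s}e^{is(B-\nu^2)}=i(B-\nu^2+i\epsilon)^{-1}.
\]
For $\operatorname{Re}\sigma>0$, the kernel of $(B+\sigma^2)^{-1}$ is $I_\sigma(ke^{y_<})K_\sigma(ke^{y_>})$, where $y_<$ and $y_>$ are the smaller and larger of the two endpoints. Indeed, these Bessel functions are the solutions decaying at $y=-\infty$ and $y=+\infty$, and their Wronskian is one. As $\epsilon\downarrow0$ we have $\sigma\to i\nu$. Negative lapse gives the complex conjugate. Up to normalization, the two half-lines therefore give the exact operator-valued kernels
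\begin{equation}\label{kernel}
\mathcal G_\pm(y,y_0)=\pm i\,I_{\pm i\omega}(ke^{y_<})\,K_{i\omega}(ke^{y_>}).
\end{equation}
These are Green functions of the Wheeler-DeWitt operator. The whole real line gives
\begin{equation}\label{real}
\mathcal G_++\mathcal G_-=\frac2\pi\sinh(\pi\omega)\,K_{i\omega}(ke^{y})\,K_{i\omega}(ke^{y_0}),
\end{equation}
which solves the homogeneous equation; see \cite{Matsui} for a discussion of this distinction. We treat all three contours at once by using $c_+\mathcal G_++c_-\mathcal G_-$, with $(c_+,c_-)=(1,0)$, $(0,1)$ or $(1,1)$.

In vacuum $\omega=|P|$, where $P=-i\partial_x$. The Gamma functions in the kernel of \cite{PC} cancel by the duplication formula, leaving a constant times $I_{iP}K_{iP}$. That kernel thus corresponds to $(c_+,c_-)=(\Theta(P),-\Theta(-P))$, and the formulas below apply to it as well.

\subsection{Determining the wavefunction}

By an \emph{initial state} we mean an integrable, compactly supported function $y_0\mapsto\Psi_{\rm i}(y_0)\in\HH$, or a finite sum of terms $\delta(y_0-\chi)\Phi$ with $\Phi\in\HH$. No smoothness or moment condition is imposed. The states used in \cite{PC} are of the second type. The wavefunction is
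\[
\Psi(y)=\int dy_0\,(c_+\mathcal G_++c_-\mathcal G_-)(y,y_0)\,\Psi_{\rm i}(y_0).
\]

Appendix \ref{a:bessel} shows that, for real $\nu$,
\begin{equation}\label{factor}
I_{i\nu}(ke^y)K_{i\nu}(ke^{y_0})=e^{i\nu y}\big[1+O(e^{2y})\big]\,T(y_0,\nu),\qquad
T(y_0,\nu)=\frac{(k/2)^{i\nu}K_{i\nu}(ke^{y_0})}{\Gamma(1+i\nu)},
\end{equation}
as $y\to-\infty$, with an error uniform in $\nu$. It also shows that $(1+\nu^2)^{1/2}|T|$ is bounded when $y_0$ lies in a compact set. Consequently
\begin{equation}\label{fpm}
f_\pm\equiv\pm ic_\pm\int dy_0\,T(y_0,\pm\omega)\Psi_{\rm i}(y_0)\ \in\ \Dom\omega .
\end{equation}
Setting $\tau=-y$ and using \eqref{sob}, we obtain
\begin{equation}\label{asym}
\Psi(y)=u(\tau)+O(e^{-2\tau}),\qquad u(\tau)=e^{-i\tau\omega}f_++e^{i\tau\omega}f_- ,
\end{equation}
both in $\HH$ and uniformly in $x$. The function $u$ solves the wave equation
\begin{equation}\label{wave}
u_{\tau\tau}-u_{xx}+Wu=0,\qquad W=-\Delta+U\ge0 .
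\end{equation}

We will repeatedly use the following consequence of \eqref{sob}: changing $f_\pm$ by a small amount in $\|\cdot\|_1$ changes $|u(\tau,x)|$ by a small amount, uniformly in $\tau$ and $x$. It therefore suffices to prove that $u$ tends to zero along a given sequence of points for a dense set of data.

\section{Wavefunction near the central singularity}\label{s:sing}

We measure the weight of a three-geometry by integrating over the scalars,
\begin{equation}
\rho(y,x)=|\Psi(y,x)|^2=\int_\Sigma d\phi\sqrt\gamma\;\overline{\Psi(y,x,\phi)}\,\Psi(y,x,\phi).
\end{equation}
Without scalars this is the usual squared modulus. With scalars, it cannot become small merely because the wavefunction spreads out or runs away in $\Sigma$.

A sequence $(y_j,x_j)$ is \emph{singular} if $y_j\to-\infty$ and $x_j-y_j\to+\infty$. The second condition says that the areal radius $b$ tends to zero. The sequence is \emph{non-grazing} if also $\liminf x_j/|y_j|>-1$, so that it stays away from the horizon direction. Every sequence with $y_j\to-\infty$ and $x_j\to+\infty$ is non-grazing, as is every Kasner approach \eqref{kasner} with $c>-1$. We say that a wavefunction satisfies the \emph{DeWitt criterion} if $\rho\to0$ along every singular sequence.

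Let $\Pi$ be the projection of $L^2(\Sigma)$ onto $\ker\Delta$. An element of this kernel has zero gradient and is therefore constant. Thus $\Pi$ is the average over $\Sigma$ if $\operatorname{vol}\Sigma<\infty$, and $\Pi=0$ otherwise. Let $d(\phi)$ be the geodesic distance from a fixed point of $\Sigma$.

\begin{theorem}
For each of the three lapse contours and every initial state, the following statements hold.

\emph{(a)} For a neutral black hole, $|\Psi(y_j,x_j)-F(x_j+y_j)|\to0$ along every singular sequence. Here $F$ is continuous, vanishes at $\pm\infty$, and has the Fourier transform
\begin{equation}\label{F}
\hat F(p)=i\big[c_+\Theta(p)-c_-\Theta(-p)\big]\int dy_0\,T(y_0,p)\,\Pi\hat\Psi_{\rm i}(y_0,p).
\end{equation}
The DeWitt criterion holds if and only if $F=0$.

\emph{(b)} For a charged black hole with arbitrary couplings, $\rho\to0$ along every non-grazing singular sequence. If
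\begin{equation}\label{growth}
V(\phi)\le Ce^{Cd(\phi)},
\end{equation}
then $\rho\to0$ along every singular sequence.

In particular, among theories obeying \eqref{growth}, the DeWitt criterion holds for all initial states if and only if the black hole is charged or $\Sigma$ has infinite volume.
\end{theorem}

Condition \eqref{growth} holds for compact $\Sigma$ and for exponential dilaton couplings. It also holds for the symmetric-space models of \cite{BMG}, in which $V$ is a matrix element of a finite-dimensional representation.

\subsection{Neutral black holes}\label{s:neutral}

When $V=0$, the operators $P$ and $-\Delta$ commute. On the spectral value $m^2$ of $-\Delta$ we have $\omega=\sqrt{p^2+m^2}$. We treat the ranges of $1-\Pi$ and $\Pi$ separately.

Consider $f=\xi(x)\zeta(\phi)$, where $\hat\xi\in C_c^\infty(\R)$ and $\zeta$ has spectral support in a compact subset of $m^2>0$. Such products span a dense subspace of $(1-\Pi)\Dom\omega$. On their support, $\partial_p^2\omega=m^2/\omega^3$ is bounded below by a positive constant. Van der Corput's lemma bounds a one-dimensional oscillatory integral by the inverse square root of the minimum of the second derivative of its phase, times a constant depending only on the amplitude \cite[Ch.~VIII]{Stein}. Hence
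\begin{equation}\label{vdc}
\left|\int dp\,\hat\xi(p)\,e^{ipx\mp i\tau\sqrt{p^2+m^2}}\right|\le C\tau^{-1/2},
\end{equation}
uniformly in $x$ and in these values of $m$. By the spectral theorem, $\sup_x|(e^{\mp i\tau\omega}f)(x)|\le C\tau^{-1/2}$. By density, $\sup_x|(1-\Pi)u(\tau,x)|\to0$ for all $f_\pm\in\Dom\omega$.

On the range of $\Pi$ we have $\omega=|P|$, and there is no dispersion:
\[
\Pi u=F(x+y)+G(x-y),\qquad
\begin{aligned}
F&=\Pi\big[\Theta(P)f_++\Theta(-P)f_-\big],\\
G&=\Pi\big[\Theta(-P)f_++\Theta(P)f_-\big].
\end{aligned}
\]
Both functions lie in $\Dom\omega$, so they are continuous and vanish at infinity. In particular $G(x_j-y_j)\to0$ along every singular sequence. Inserting \eqref{fpm} gives \eqref{F}. If $F(w)\neq0$ for some $w$, then $\rho\to|F(w)|^2>0$ along $x+y=w$. This proves (a).

If $\operatorname{vol}\Sigma=\infty$, then $F=0$ for every state. If $\operatorname{vol}\Sigma<\infty$, states with $F\ne0$ exist for each contour. Indeed, $T(\chi,p)$ is a nonzero entire function of $p$, so its zeros are isolated. Together with (b), this gives the last assertion of the theorem.

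For the whole-line contour, comparison of \eqref{real} with \eqref{F} shows that $F=0$ exactly when $\Pi\Psi$ vanishes identically. In vacuum $\Pi=1$, so no nonzero wavefunction of this kind satisfies the criterion, in agreement with \cite{BL}.

We can now locate the result of \cite{PC}. For their kernel and the state $\hat\Psi_{\rm i}=\delta(y_0-\chi)\hat\Phi(p)$, we find $\hat F(p)\propto T(\chi,p)\hat\Phi(p)$. Sending $y\to-\infty$ at fixed $x$ gives $F(-\infty)=0$. Their iterated limit is therefore correct, and it holds for every square-integrable $\Phi$. However, $F\neq0$ whenever $\Phi\neq0$. For their example $\hat\Phi\propto p^Ne^{-p^2}$, the function $F$ is entire. The wavefunction then has a nonzero limit along every classical trajectory, apart from a discrete set of values of $x+y$.

\subsection{Charged black holes}\label{s:charged}

We now prove (b). The argument combines a monotonicity identity of the Morawetz type \cite{Morawetz} with Klainerman's use of boosts and hyperboloids \cite{Klainerman}. The boost does not commute with \eqref{wave}, and the resulting error has no known rate of decay. The key point is that it is nevertheless just small enough.

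\paragraph{Reduction to regular solutions.}
Equation \eqref{wave} is a wave equation on the globally hyperbolic manifold $\R^{1,1}\times\Sigma$. Smooth compactly supported data on a smooth spacelike Cauchy surface therefore determine a unique smooth solution, supported in the causal future and past of the data \cite[Thm.~3.2.11]{BGP}. Call a real solution of this kind \emph{admissible}. Call $u$ \emph{regular} if $u=v_\tau$ with $v$ admissible. A regular $u$ is itself admissible, and so $u_\tau$ is regular too.

The solution \eqref{asym} can be written as $u=\cos(\tau\omega)(f_++f_-)+i\sin(\tau\omega)(f_--f_+)$. The space $C_c^\infty$ is a core for $L$, and $\ker\omega=0$. Hence both $C_c^\infty$ and $\omega C_c^\infty$ are dense in $\Dom\omega$. We may thus approximate $u$, uniformly in $\tau$ and $x$, by
\[
\cos(\tau\omega)g_0+\omega\sin(\tau\omega)g_1,\qquad g_0,g_1\in C_c^\infty .
\]
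This is the $\tau$-derivative of the solution with Cauchy data $(-g_1,g_0)$. Taking real and imaginary parts, we may assume that $u$ is regular. Its support then lies in
\begin{equation}\label{cone}
x^2+d(\phi)^2\le(|\tau|+R)^2
\end{equation}
for some $R$. From here on, constants may depend on $u$.

\paragraph{A monotone quantity.}
For admissible $\psi$, put $D=\partial_\tau+\partial_x$ and define
\[
E[\psi]=\|\psi_\tau\|^2+\|\psi_x\|^2+\langle\psi,W\psi\rangle,\qquad
J[\psi]=\|D\psi\|^2+\langle\psi,W\psi\rangle .
\]
The energy $E$ is conserved. Applied to $v$ and to $u$, this bounds $\|u\|$, $\|u_\tau\|$ and $\|u_x\|$ uniformly in $\tau$. We also have $J=E+2\langle\psi_\tau,\psi_x\rangle$ and $0\le J\le2E$. Using \eqref{wave} and integrating by parts in $x$,
\begin{equation}\label{mono}
\frac{dJ}{d\tau}=-2\langle W\psi,\psi_x\rangle=\langle\psi,(\partial_xU)\psi\rangle=2\|U^{1/2}\psi\|^2\ge0 .
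\end{equation}
It follows that
\begin{equation}\label{kato}
\int_\R d\tau\,\|U^{1/2}\psi\|^2\le E[\psi].
\end{equation}
Applying this to $u$ and using dominated convergence, we get
\begin{equation}\label{S}
S(\tau)\equiv\left(\int_0^\tau d\tau'\,\tau'^2\|U^{1/2}u(\tau')\|^2\right)^{1/2}=o(\tau).
\end{equation}

\paragraph{The boost estimate.}
The boost $Z=\tau\partial_x+x\partial_\tau$ commutes with every term of \eqref{wave} except $U$. Since $ZU=2\tau U$,
\begin{equation}\label{boost}
(\partial_\tau^2+L)Zu=-2\tau Uu .
\end{equation}
The following lemma is proved in Appendix \ref{a:boost}.

\begin{lemma}
Let $u=v_\tau$ be regular. Let $\tau=\theta(x)>0$ be a smooth arc over a compact interval $I$, with $|\theta'|<1$. Let $\mathcal P$ be the part of its causal past in the $(\tau,x)$ plane with $\tau\ge0$. Then, on the arc,
\begin{equation}\label{lem}
\int_I dx\,(1-\theta'^2)|u|^2\le E[v],\qquad
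\left(\int_Idx\,(1-\theta'^2)|Zu|^2\right)^{1/2}\le C+2S_{\mathcal P},
\end{equation}
where $S_{\mathcal P}^2=\int_{\mathcal P}d\tau\,dx\,\tau^2|U^{1/2}u|^2$. The constant $C$ does not depend on the arc.
\end{lemma}

Take a point with $|x|<\tau$, and set $\alpha=\tau+x$ and $\beta=\tau-x$. Apply the lemma to the hyperbolic arc $(\alpha',\beta')=(\alpha e^\eta,\beta e^{-\eta})$, $0\le\eta\le1$. On this arc $Z=\partial_\eta$, and
\[
(1-\theta'^2)\,dx'=\frac{2\alpha'\beta'}{\alpha'+\beta'}\,d\eta\ \ge\ e^{-1}\min(\alpha,\beta)\,d\eta .
\]
The Sobolev inequality on a unit interval, followed by the Cauchy-Schwarz inequality, gives
\begin{equation}\label{point}
|u(\tau,x)|^2\le\int_0^1d\eta\,\big(|u|^2+2|u|\,|Zu|\big)\le\frac{C\,(1+S_{\mathcal P})}{\tau-|x|}.
\end{equation}
On $\mathcal P$ we have $\alpha'\le e\alpha$ and $\tau'\le e\tau$.

Now let $(\tau_j,x_j)$ be a singular sequence. It is enough to treat subsequences on which $x_j/\tau_j\to c\in[-1,\infty]$. If $c>1$, then $u(\tau_j,x_j)$ is eventually zero by \eqref{cone}. Three cases remain.

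\paragraph{Kasner directions, $|c|<1$.}
The denominator in \eqref{point} is at least a fixed multiple of $\tau_j$. In the numerator, $S_{\mathcal P}\le S(e\tau_j)=o(\tau_j)$. Hence $|u(\tau_j,x_j)|\to0$.

\paragraph{The Schwarzschild direction, $c=1$.}
The idea is that a wave travelling at unit speed in this direction has $J\approx0$. By \eqref{mono} it must have had $J\approx0$ at all earlier times, which is impossible when $U>0$.

Fix $\ell>0$ and a function $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1$ and $\varphi(0)=1$. Put $\varphi_j(x)=\varphi((x-x_j)/\ell)$. The lemma with constant $\theta$ gives $\|Zu(\tau)\|\le C+2S(\tau)=o(\tau)$. Since
\[
Du=\tau^{-1}Zu+(1-x/\tau)u_\tau ,
\]
the $L^2$ norm of $Du(\tau_j)$ on the support of $\varphi_j$ tends to zero. The same is true of $Du_\tau(\tau_j)$, because $u_\tau$ is regular.

Let $\psi_j$ be the admissible solution whose data at time $\tau_j$ are
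\[
\psi_j=\varphi_ju,\qquad \partial_\tau\psi_j=\varphi_ju_\tau-\varphi_j'u .
\]
At that time $D\psi_j=\varphi_jDu$. Equation \eqref{wave} can be written as $Wu=\partial_xDu-Du_\tau$. Therefore
\[
J[\psi_j](\tau_j)=\|\varphi_jDu\|^2-\langle\partial_x(\varphi_j^2u),Du\rangle-\langle\varphi_j^2u,Du_\tau\rangle\longrightarrow0 .
\]
By \eqref{mono}, also $J[\psi_j](0)\to0$.

Consider the conserved bilinear form $E(\psi_j,u)$ associated with the energy. At $\tau=0$, an integration by parts gives
\[
E(\psi_j,u)=\langle D\psi_j,u_\tau\rangle+\langle\psi_j,u_{\tau x}+Lu\rangle .
\]
The data of $u$ have compact support, on which $U$ has a positive lower bound. As $\|D\psi_j\|^2+\|U^{1/2}\psi_j\|^2\le J[\psi_j]$, we conclude that $E(\psi_j,u)\to0$. At $\tau=\tau_j$, on the other hand,
\[
E(\psi_j,u)=\int dx\,\Big\{\varphi_j\big[|u_\tau|^2+|u_x|^2+(u,Wu)\big]+\varphi_j'\,(u,u_x-u_\tau)\Big\}
\ge\int dx\,\varphi_j|u_x|^2-\frac C\ell ,
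\]
with $C$ independent of $\ell$ and $j$. Thus $\limsup_j\int dx\,\varphi_j|u_x|^2\le C/\ell$. Finally,
\[
|u(\tau_j,x_j)|^2=\int_{-\infty}^{x_j}dx\,\partial_x\big(\varphi_j|u|^2\big)\le\frac C\ell+C\left(\int dx\,\varphi_j|u_x|^2\right)^{1/2}.
\]
Letting $j\to\infty$ and then $\ell\to\infty$ gives $|u(\tau_j,x_j)|\to0$. This completes the proof for non-grazing sequences, with no condition on the growth of $V$.

\paragraph{Grazing approaches, $c=-1$.}
Here we assume \eqref{growth}. For large $j$ the denominator of \eqref{point} is $\alpha_j=\tau_j+x_j$, which tends to infinity because the sequence is singular. We must show that $S_{\mathcal P}=o(\alpha_j)$.

Fix a small $\delta>0$ and split $\mathcal P$ into two parts. Where $\alpha'\le\delta\tau'$, we have $x'\le-(1-\delta)\tau'$. On the support of $u$, \eqref{cone} then gives $d(\phi)\le\sqrt{3\delta}\,\tau'+C_\delta$. For sufficiently small $\delta$, \eqref{growth} implies
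\[
U\le C'_\delta\exp\big[-2(1-\delta)\tau'+C\sqrt{3\delta}\,\tau'\big]\le C'_\delta\,e^{-\tau'}.
\]
Since $\|u\|$ is bounded, this part contributes a bounded amount to $S_{\mathcal P}$. In the other part, $\tau'<\alpha'/\delta\le e\alpha_j/\delta$. By \eqref{S},
\[
S_{\mathcal P}\le C+S(e\alpha_j/\delta)=o(\alpha_j).
\]
Hence $|u(\tau_j,x_j)|\to0$. In view of \eqref{asym}, the theorem is proved. \hfill$\square$

\subsection{Optimal decay rate and the distribution of Kasner exponents}\label{s:rate}

For neutral black holes we can also determine how fast the wavefunction vanishes. Take $\Psi_{\rm i}=\delta(y_0-\chi)\Phi$, where $\Phi$ is a finite sum of the products $\xi\zeta$ of Section \ref{s:neutral}. These $\Phi$ are dense in $(1-\Pi)\HH$. The factor $T(\chi,\pm\sqrt{p^2+m^2})$ is smooth on their support, so it can be absorbed into the amplitude in \eqref{vdc}. This gives
\begin{equation}\label{upper}
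\sup_x\rho(y,x)\le C/|y| .
\end{equation}

To see that this rate cannot be improved, take any initial state. We claim that the measures $|y|\,\rho(y,c|y|)\,dc$ converge weakly, as $y\to-\infty$, to the measure $\mathbb P$ on $[-1,1]$ defined by
\begin{equation}\label{law}
\int h(c)\,\mathbb P(dc)=\langle f_+,h(P/\omega)f_+\rangle+\langle f_-,h(-P/\omega)f_-\rangle .
\end{equation}
In the spectral representation, the operator $e^{\pm i\tau\omega}e^{i\lambda x/\tau}e^{\mp i\tau\omega}$ sends $\hat f(p)$ to
\[
e^{\pm i\tau[\omega(p)-\omega(p-\lambda/\tau)]}\hat f(p-\lambda/\tau).
\]
It therefore converges strongly to $e^{\pm i\lambda P/\omega}$. The cross terms in $\langle u,e^{i\lambda x/\tau}u\rangle$ contain an extra factor $e^{\pm2i\tau\omega}$. They vanish in the limit by the Riemann-Lebesgue lemma, since $\omega$ has absolutely continuous spectrum. The Fourier transforms of the measures thus converge pointwise to that of $\mathbb P$, and L\'evy's continuity theorem proves the claim.

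Suppose that $\Pi f_\pm=0$ and that $f_+$ and $f_-$ are not both zero. Then $\mathbb P$ is nonzero and has no weight at $c=\pm1$, so $\mathbb P((-c_0,c_0))>0$ for some $c_0<1$. Weak convergence gives
\begin{equation}\label{lower}
\liminf_{y\to-\infty}\ |y|\sup_{|x|<c_0|y|}\rho(y,x)\ \ge\ \frac{\mathbb P((-c_0,c_0))}{2c_0}>0 .
\end{equation}
In this sector $|y|$ is comparable to $|\ln(b/r_+)|$. The optimal rate for $\rho$ is therefore $1/|\ln(b/r_+)|$. After normalization, $\mathbb P$ is the distribution of the Kasner exponents \eqref{kasner} in the given state.

\section{Discussion}\label{s:disc}

For this class of theories, two pieces of data decide whether the path integral enforces the DeWitt criterion: the charges and the volume of the scalar target space. A single free scalar with values in $\R$ suffices, as does the radius of a Kaluza-Klein circle or any nonzero charge. The only obstruction is the constant mode on a target space of finite volume in the neutral sector. The vacuum model consists entirely of this mode, so its wavefunction does not vanish along classical approaches to the singularity.

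The result does not depend on which of the three lapse contours is used. It also survives a change of ordering that adds a smooth function to $-\Delta$, provided that the sum remains nonnegative. The proofs are unchanged, with $\Pi$ now projecting onto the kernel of the modified operator, and the condition of infinite volume replaced by $\Pi=0$.

As emphasized in \cite{PC}, a vanishing wavefunction does not by itself resolve the singularity. Section \ref{s:rate} makes this quantitative. For a neutral black hole, $\int dx\,\rho$ tends to $\|f_+\|^2+\|f_-\|^2$ even when $\rho$ tends to zero uniformly. The wavefunction becomes small because it is spread over Kasner geometries with different exponents. Furthermore, when scalars are present the criterion depends on the normalization of the lapse \cite{KKP}. We have used the normalization of \cite{PC}, and we make no claim about the conformally invariant criterion proposed in \cite{KKP}.

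Some questions remain open. In the charged case we have not obtained a general decay rate, nor treated grazing approaches for couplings that violate \eqref{growth}. A cosmological constant or a scalar potential would spoil the factorization leading to \eqref{kernel}, and inhomogeneous modes lie outside the present analysis.

\appendix

\section{Bounds on the Bessel functions}\label{a:bessel}

For real $\nu$ and $z>0$, the power series of $I_{i\nu}$ reads
\[
I_{i\nu}(z)=\frac{(z/2)^{i\nu}}{\Gamma(1+i\nu)}\left[1+\sum_{j\ge1}\frac{(z^2/4)^j}{j!\,(1+i\nu)\cdots(j+i\nu)}\right].
\]
Since $|(1+i\nu)\cdots(j+i\nu)|\ge j!$, the sum is bounded in modulus by $I_0(z)-1$, uniformly in $\nu$. This is $O(z^2)$ for small $z$, which proves \eqref{factor}. It also gives $|I_{\pm i\nu}(z)|\le I_0(z)/|\Gamma(1+i\nu)|$. Using
\[
K_{i\nu}=\frac{\pi\,(I_{-i\nu}-I_{i\nu})}{2i\sinh\pi\nu},\qquad |\Gamma(1+i\nu)|^2=\frac{\pi\nu}{\sinh\pi\nu},
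\]
we find $|T(y_0,\nu)|\le I_0(ke^{y_0})/|\nu|$. The function $T$ is continuous, including at $\nu=0$. Hence $(1+\nu^2)^{1/2}|T|$ is bounded for $y_0$ in compact sets.

\section{Proof of the boost estimate}\label{a:boost}

Extend the arc to a smooth positive function $\theta$ on $\R$ that is constant near each end and has $\sup|\theta'|<1$. Its graph, times $\Sigma$, is a spacelike Cauchy surface. An admissible $\psi$ obeys the local conservation law
\[
\partial_\tau\big[|\psi_\tau|^2+|\psi_x|^2+(\psi,W\psi)\big]=2\partial_x(\psi_\tau,\psi_x).
\]
Integrating between $\tau=0$ and the graph gives
\begin{equation}\label{flux}
E[\psi]=\int_{\tau=\theta(x)}dx\,\Big[(1-\theta'^2)|\psi_\tau|^2+|\psi_x+\theta'\psi_\tau|^2+(\psi,W\psi)\Big].
\end{equation}
Taking $\psi=v$ proves the first inequality in \eqref{lem}.

For the second we argue by duality. Let $g$ be real, smooth and compactly supported in the interior of $I\times\Sigma$. Let $\psi$ be the admissible solution with $\psi=0$ and $\psi_\tau=g$ on the graph. There $\psi_x=-\theta'g$, so \eqref{flux} gives
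\[
E[\psi]=\int_Idx\,(1-\theta'^2)|g|^2 .
\]
Between $\tau=0$ and the graph, $\psi$ is supported in $\mathcal P\times\Sigma$. Put $z=Zu$. By \eqref{wave} and \eqref{boost},
\[
\partial_\tau\big[(\psi_\tau,z)-(\psi,z_\tau)\big]-\partial_x\big[(\psi_x,z)-(\psi,z_x)\big]=2\tau\,(\psi,Uu).
\]
Integration over the same region yields
\[
\int_Idx\,(1-\theta'^2)(g,z)=\big[\langle\psi_\tau,z\rangle-\langle\psi,z_\tau\rangle\big]_{\tau=0}+2\int_{\mathcal P}d\tau\,dx\,\tau\,(U^{1/2}\psi,U^{1/2}u).
\]
The first term on the right is at most $E[\psi]^{1/2}\big(\|z(0)\|+\|U^{-1/2}z_\tau(0)\|\big)$ in modulus. The bracket is finite, because the data of $z$ have compact support and $U>0$, and it does not depend on the arc. By \eqref{kato} and the Cauchy-Schwarz inequality, the second term is at most $2E[\psi]^{1/2}S_{\mathcal P}$ in modulus. Dividing by $E[\psi]^{1/2}$ and taking the supremum over $g$ proves the lemma. \hfill$\square$

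\end{document}
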